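\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb{R}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{On the stability of $C^*$-algebras associated to squeezing actions and to linear actions on the punctured plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A short proof of Bassi's stability theorem for transformation group $C^*$-algebras is given, by cutting a compact set into pieces and moving them off the set. Topological freeness is not needed. For a discrete subgroup of $\SL(2,\rr)$ acting on the punctured plane two pieces suffice, and the crossed product is shown to be stable exactly when the subgroup contains a hyperbolic element.
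\end{abstract}

\section{Introduction}
The crossed product of an action on a non-compact space is often stable, and it is natural to look for the reason in the dynamics. Classical examples come from free actions that are wandering on compact sets (\cite{green}), and more recent ones from free flows on finite-dimensional spaces (\cite{hsww}). In \cite{bassi} Bassi introduced a weakening of the wandering condition, called \textit{squeezing}. He proved that a squeezing action of a discrete group on a locally compact metric space has a stable crossed product if it is paradoxical, and a stable reduced crossed product if it is topologically free, minimal and contractive (\cite{bassi} Theorem 3.7). He deduced that $C_0(\rr^2\setminus\{0\})\rtimes G$ is stable for every discrete subgroup $G$ of $\SL(2,\rr)$ containing two hyperbolic elements with different axes (\cite{bassi} Corollary 4.4).

That proof passes through two properties of the algebra. The first is weak stable rank $1$, which is obtained from squeezing. The second is infiniteness of the multiplier algebra, which is obtained from paradoxical decompositions or from scaling elements (\cite{bc}). The two are combined by adapting results of R{\o}rdam (\cite{rordam-fp}), in the contractive case with the help of the simplicity theorem of \cite{as}. The application to the plane then requires a study of fixed points on the projective line and estimates on products of matrices.

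The present note proves both results without any of these steps. By the criterion of Hjelmborg and R{\o}rdam (\cite{hr}), which is the only structure theorem we use, it is enough to move every compact set off itself in finitely many pieces. This reduction is known: criteria of the same kind for \'etale groupoids are given by Thomsen (\cite{thomsen} Section 2) and by Deeley and Yashinski (\cite{dy}). We include its proof in Section 2. Our contribution is the construction of the pieces. In Section 3 we show that a squeezing action moves a compact set off itself as soon as the space has room for two disjoint copies of that set. This gives both parts of Bassi's theorem at once, for the full crossed product and without topological freeness. In Section 4, which is independent of Section 3, we treat the plane using two powers of a single hyperbolic matrix. The further results of \cite{bassi}, on Kirchberg subalgebras and on cocompact subgroups, are not revisited.

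\subsection{Notation}
Throughout, $G$ is a discrete group acting by homeomorphisms on a non-empty locally compact Hausdorff space $X$, and $A=C_0(X)\rtimes G$ is the full crossed product. The canonical unitaries $u_g\in M(A)$ satisfy $u_gfu_g^*=f\circ g^{-1}$. The functions $f\in C_c(X)$ with $0\le f\le 1$ form an approximate unit for $A$, and $A$ is $\sigma$-unital if $X$ is $\sigma$-compact. A $C^*$-algebra $B$ is \textit{stable} if $B\simeq B\otimes\mathbb{K}$. Stability passes to quotients, so whenever $A$ is stable, so is the reduced crossed product $C_0(X)\rtimes_r G$.

\section{Displacement of compact sets}
We use the usual relation of dynamical subequivalence (see \cite{kerr} Definition 3.1).

\begin{defn}
\label{displace}
For $K\subset X$ compact and $V\subset X$ open, write $K\prec V$ if there are open sets $U_1,\dots,U_n$ covering $K$ and elements $t_1,\dots,t_n\in G$ such that the sets $t_iU_i$ are pairwise disjoint and contained in $V$. We call $K$ \textit{displaceable} if $K\prec X\setminus K$.
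\end{defn}

The Hjelmborg--R{\o}rdam criterion holds in the following form.

\begin{thm}[\cite{hr}, as stated in \cite{hsww} Lemma 7.1]
\label{HR}
A $\sigma$-unital $C^*$-algebra $B$ is stable if and only if for every $b\in B_+$ and $\varepsilon>0$ there is $y\in B$ with $\|yy^*-b\|<\varepsilon$ and $\|y^2\|<\varepsilon$.
\end{thm}

\begin{pro}
\label{criterion}
If $X$ is $\sigma$-compact and every compact subset of $X$ is displaceable, then $A$ is stable.
\end{pro}
\begin{proof}
Let $f\in C_c(X)$ with $0\le f\le1$, and let $U_i,t_i$ displace $K=\supp(f)$. Choose non-negative $\phi_i\in C_c(U_i)$ with $\sum_i\phi_i=1$ on $K$, and put
\[
v=\sum_i u_{t_i}\phi_i^{1/2}=\sum_i(\phi_i^{1/2}\circ t_i^{-1})u_{t_i}.
\]
The functions $\phi_i^{1/2}\circ t_i^{-1}$ are supported in the sets $t_iU_i$, which are disjoint from each other and from $K$. Hence $v^*v=\sum_i\phi_i$ and
\begin{equation}
\label{v}
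v^*vf=f,\qquad fv=0=v^*f.
\end{equation}
For $b\in A_+$ the element $y=fb^{1/2}fv^*$ therefore satisfies $y^2=0$ and $yy^*=fb^{1/2}f^2b^{1/2}f$. The latter tends to $b$ as $f$ runs through the approximate unit, so Theorem \ref{HR} applies.
\end{proof}

\begin{rem}
\label{wsr}
Under the same hypothesis $A$ has \textit{weak stable rank $1$}, that is, $A\subset\overline{GL(\tilde A)}$. This holds for all stable algebras, but here it can be read off from (\ref{v}). For $a\in A$ we have $faf=(fv^*)(vaf)$ and both factors have square zero, so $faf$ is the limit of the invertible elements $(fv^*+\varepsilon)(vaf+\varepsilon)$ as $\varepsilon\to0$. The use of nilpotent factors is as in \cite{bassi} Proposition 2.5, where it is credited to R{\o}rdam.
\end{rem}

\section{Squeezing, paradoxical and contractive actions}
We first recall the three conditions that appear in Bassi's theorem.

\begin{defn}[\cite{bassi} Definitions 2.4, 3.1 and 3.5]
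The action is
\begin{itemize}
\item[(i)] \textit{squeezing} if, given a finite set $F\subset G$ and a compact set $C\subset X$, some $\gamma\in G$ satisfies $\gamma g\gamma hC\cap\gamma gC\cap C=\emptyset$ for all $g,h\in F$;
\item[(ii)] \textit{contractive} if $t\overline U\subsetneq U$ for some open set $U$ and some $t\in G$;
\item[(iii)] \textit{paradoxical} if $X$ has two covers $U_1,\dots,U_n$ and $U_{n+1},\dots,U_{n+m}$ by non-empty open sets, and there are $t_1,\dots,t_{n+m}\in G$ such that the sets $t_kU_k$ are pairwise disjoint and do not cover $X$.
\end{itemize}
\end{defn}

Only a local version of (iii) will be needed.

\begin{defn}
\label{duplicate}
A compact set $K\subset X$ is \textit{duplicable} if there are open sets $U_1,\dots,U_{n+m}$ and elements $t_1,\dots,t_{n+m}\in G$ such that $U_1,\dots,U_n$ cover $K$, $U_{n+1},\dots,U_{n+m}$ cover $K$, and the sets $t_kU_k$ are pairwise disjoint.
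\end{defn}

The next proposition is the main step. We push $K$ along its first copy, and whatever lands in $K$ again is pushed along the second copy. Squeezing says that nothing lands in $K$ twice. This rule takes the place of the unitaries that the argument of \cite{rordam-fp} and \cite{bassi} extracts from invertible approximants.

\begin{pro}
\label{main}
For a squeezing action, every duplicable compact set is displaceable.
\end{pro}
\begin{proof}
Let $K$, $U_k$, $t_k$ be as in Definition \ref{duplicate}. Intersecting with the interior of a compact neighbourhood $C$ of $K$, we may assume that $U_k\subset C$ for all $k$. Let $\gamma$ be given by squeezing for $C$ and $F=\{t_1,\dots,t_{n+m}\}$, and put $s_k=\gamma t_k$. The sets $s_kU_k$ are pairwise disjoint, and
\begin{equation}
\label{squeeze}
s_js_iU_i\cap s_jU_j\cap K=\emptyset\qquad\mbox{for all } i,j.
\end{equation}
For $i\le n<j$ consider the open sets
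\[
P_i=U_i\setminus s_i^{-1}K,\qquad Q_{ij}=U_i\cap s_i^{-1}U_j.
\]
They cover $K$. Indeed, a point $x\in K$ lies in some $U_i$ with $i\le n$, and either $s_ix\notin K$, or $s_ix\in K$ and then $s_ix\in U_j$ for some $j>n$. Move $P_i$ by $s_i$ and $Q_{ij}$ by $s_js_i$. The images are
\[
s_iP_i=s_iU_i\setminus K,\qquad s_js_iQ_{ij}=s_j(s_iU_i\cap U_j).
\]
They miss $K$, the second by (\ref{squeeze}), and they lie in $s_iU_i$ and in $s_jU_j$ respectively. So two different images can only meet if they come from $Q_{ij}$ and $Q_{i'j}$ with the same $j$ and $i\ne i'$. These are disjoint too, because $s_iU_i\cap s_{i'}U_{i'}=\emptyset$.
\end{proof}

\begin{lem}
\label{room}
If the action is paradoxical, or minimal and contractive, then every compact set is duplicable.
\end{lem}
\begin{proof}
The paradoxical case holds by definition. In the other case let $t\overline U\subsetneq U$, so that $W=U\setminus t\overline U$ is open and non-empty. The sets $t^kU$ decrease and $t^kW\subset t^kU\setminus t^{k+1}U$, so the sets $t^kW$ are pairwise disjoint. By minimality a compact set is covered by finitely many translates $g_1W,\dots,g_nW$. Take $U_i=U_{n+i}=g_iW$, $t_i=t^ig_i^{-1}$ and $t_{n+i}=t^{n+i}g_i^{-1}$. Then $t_kU_k=t^kW$ for $1\le k\le 2n$.
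\end{proof}

We obtain Theorem 3.7 of \cite{bassi} in a slightly stronger form.

\begin{thm}
\label{theorem}
Let a discrete group $G$ act on a locally compact Hausdorff space $X$ which is $\sigma$-compact or metrizable. Suppose that the action is squeezing, and that it is either paradoxical, or minimal and contractive. Then $C_0(X)\rtimes G$ and $C_0(X)\rtimes_rG$ are stable.
\end{thm}
\begin{proof}
By Lemma \ref{room} and Proposition \ref{main} every compact set is displaceable. If $X$ is $\sigma$-compact, Proposition \ref{criterion} concludes the proof. This includes all second countable spaces, which are the ones treated by the proof in \cite{bassi}. For non-separable metrizable spaces, use Proposition \ref{nonsep} instead.
\end{proof}

\section{The case of the punctured plane}
Let $\SL(2,\rr)$ act linearly on $\rr^2\setminus\{0\}$. A matrix in $\SL(2,\rr)$ is \textit{hyperbolic} if its eigenvalues are $\lambda,\lambda^{-1}$ with $\lambda$ real and $|\lambda|>1$. In the presence of such a matrix, compact sets can be displaced directly, with no need to verify squeezing or paradoxicality.

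\begin{pro}
\label{plane}
If a subgroup $G$ of $\SL(2,\rr)$ contains a hyperbolic element $h$, then every compact set $K\subset\rr^2\setminus\{0\}$ is displaceable.
\end{pro}
\begin{proof}
Choose linear coordinates in which $h(x,y)=(\lambda x,\lambda^{-1}y)$ with $|\lambda|>1$, and numbers $0<r<R$ such that $r<\max(|x|,|y|)<R$ on $K$. Then $K$ is covered by
\[
U_1=\{|x|>r,\ |y|<R\},\qquad U_2=\{|x|<R,\ |y|>r\}.
\]
If $|\lambda|^nr>R$, then
\[
h^nU_1\subset\{|x|>R,\ |y|<R\},\qquad h^{-n}U_2\subset\{|x|<R,\ |y|>R\}.
\]
These two sets are disjoint from each other and from $K$.
\end{proof}

\begin{cor}
\label{corollary}
Let $G$ be a discrete subgroup of $\SL(2,\rr)$ and $A=C_0(\rr^2\setminus\{0\})\rtimes G$. Then $A$ is stable if and only if $G$ contains a hyperbolic element. In that case $A$ has weak stable rank $1$ and $M(A)$ is properly infinite.
\end{cor}
\begin{proof}
If $G$ contains a hyperbolic element, then $A$ is stable by Propositions \ref{plane} and \ref{criterion}, and it has weak stable rank $1$ by Remark \ref{wsr}. Moreover $M(A)\simeq M(A\otimes\mathbb{K})$ contains $B(\ell^2)$ unitally, so it is properly infinite.

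For the converse, recall that a discrete subgroup of $\PSL(2,\rr)$ without hyperbolic elements is finite or is generated by a parabolic element (\cite{katok} Section 2.4). So if $G$ has no hyperbolic element, it has a finite orbit $Z$ in $\rr^2\setminus\{0\}$: any orbit in the first case, and the orbit of an eigenvector of the parabolic generator in the second. Then $A$ has the non-zero unital quotient $C(Z)\rtimes G$ and cannot be stable.
\end{proof}

This contains both assertions of \cite{bassi} Corollary 4.4. When the image of $G$ in $\PSL(2,\rr)$ is generated by one hyperbolic element, that corollary gives weak stable rank $1$ and infiniteness of $M(A)$. We see that $A$ is stable in this case as well.

\section{Final remarks}
We do not know whether squeezing alone implies stability. By Proposition \ref{main} it does whenever all compact sets are duplicable.

Theorem 3.7 of \cite{bassi} is stated for locally compact metric spaces, while its proof takes the space to be second countable. For completeness we check that the statement is also true without this assumption. The argument only reduces matters to Proposition \ref{criterion} by a count of cardinalities, and it plays no role for $\sigma$-compact spaces.

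\begin{pro}
\label{nonsep}
If $X$ is metrizable and every compact subset of $X$ is displaceable, then $A$ is stable.
\end{pro}
\begin{proof}
Being locally compact and metrizable, $X$ is a disjoint union of second countable clopen sets $X_i$, $i\in I$. For $J\subset I$ put $X_J=\bigcup_{i\in J}X_i$, and call $J$ \textit{good} if $K\prec X_J\setminus K$ for every compact $K\subset X_J$. By hypothesis $I$ is good.

It suffices to partition $I$ into countable good sets. Indeed, for such a set $J$ let $p_J\in M(A)$ be the indicator function of $X_J$. The proof of Proposition \ref{criterion}, carried out inside $X_J$, shows that $p_JAp_J$ is stable. Equivalently, $M(p_JAp_J)=p_JM(A)p_J$ contains isometries $s_{J,1},s_{J,2},\dots$ with $\sum_ks_{J,k}s_{J,k}^*=p_J$ strictly. Since $\sum_Jp_J=1$ strictly, the elements $s_k=\sum_Js_{J,k}$ are isometries in $M(A)$ with $\sum_ks_ks_k^*=1$ strictly, and $A$ is stable.

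The open sets in Definition \ref{displace} can be taken relatively compact, so that each displacement involves finitely many indices. Increasing unions of good sets are good. Also, a subset $S$ of a good set lies in a good subset of cardinality at most $|S|+\aleph_0$: for each finite $E\subset S$ add the indices needed to displace the members of a compact exhaustion of $X_E$, and repeat countably many times.

By induction on cardinality, it remains to partition a good set $J$ of uncountable cardinality $\kappa$ into good sets of smaller cardinality. Fix a countable base for each $X_i$. For a basic set $B$, let $S_B$ be the set of $j\in J$ such that $X_j$ contains a translate of $B$, and enumerate it in order type $|S_B|$. For $\omega\le\alpha<\kappa$, call $T\subset J$ \textit{$\alpha$-closed} if $|T|\le|\alpha|$ and, for each basic $B\subset X_T$, the terms of $S_B$ of index less than $\alpha$ belong to $T$. For such $T$ and $B$ the set $S_B\setminus T$ is empty if $|S_B|\le|\alpha|$, and infinite otherwise.

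We claim that $J\setminus T$ is then good. Let $K\subset X_{J\setminus T}$ be compact, and let $U_i,t_i$ witness $K\prec X_J\setminus K$, with $U_i$ relatively compact. Keep the pieces $U_i\cap t_i^{-1}X_{J\setminus T}$ and move them by $t_i$. Any point of $K$ not yet covered is sent into $X_T$ by some $t_i$. It thus has a neighbourhood $t_i^{-1}B$, with $B\subset X_T$ basic, that lies in a single $X_j$ with $j\in J\setminus T$. Then $S_B\setminus T$ is non-empty, hence infinite. Finitely many such neighbourhoods cover the rest of $K$, and we can translate them into distinct sets $X_{j'}$, $j'\in J\setminus T$, which meet neither $K$ nor the earlier images. This proves the claim.

Finally, write $J=\{j_\alpha:\omega\le\alpha<\kappa\}$ and construct an increasing chain of $\alpha$-closed sets $T_\alpha$, starting with $T_\omega=\emptyset$ and taking unions at limit ordinals. To obtain $T_{\alpha+1}$, start from $T_\alpha\cup\{j_\alpha\}$ and alternate two operations countably many times: enlarge the part outside $T_\alpha$ to a good subset of the good set $J\setminus T_\alpha$, and add the terms of the sets $S_B$ required for $(\alpha+1)$-closedness. The cardinality stays at most $|\alpha|$. The sets $T_{\alpha+1}\setminus T_\alpha$ are good and form the required partition.
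\end{proof}

\end{document}
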